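\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Circle}{{\mathbb S}^1}
\newcommand{\sm}{\setminus}
\newcommand{\ovl}[1]{\overline{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ang}{\operatorname{Ang}}
\newcommand{\Sp}{\mathcal S}
\newcommand{\En}{\mathcal E}

\begin{document}

\title[A sharp bound for the biaccessibility dimension]{A Sharp Bound for the Biaccessibility Dimension of Polynomial Julia Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\eta$ be the Hausdorff dimension of the set of biaccessible angles of a polynomial of degree $d\ge2$, and let $\alpha$ be the angular size of the largest branching of its Julia set. We prove that $d^\eta\le d-(d-1)\alpha$. Equality occurs with $\alpha>0$ in every degree $d\ge4$. In all degrees we prove a linear bound in the opposite direction and find the optimal constants as $\alpha\to0$. The Julia set need not be connected, and $\eta=1$ exactly when it lies on a straight line. This sharpens a theorem of Meerkamp and Schleicher.
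\end{abstract}

\maketitle

\section{Introduction}

When the Julia set of a polynomial is a straight segment, each of its points except the two ends is reached by two dynamic rays. Branching destroys this: a side branch takes rays away from the stem, and by self-similarity the same happens at every scale. Meerkamp and Schleicher \cite{MS} showed that the loss is visible in Hausdorff dimension. If the Julia set is connected and is not an interval, then the angles of those rays that share their landing point form a set of dimension less than $1$. We ask how much dimension a branch of given size costs.

Let $p$ be a polynomial of degree $d\ge2$ with Julia set $J$. A point of $J$ is \emph{biaccessible} if at least two (smooth) dynamic rays land there. Let $\Lambda\subset\Circle=\R/\Z$ be the set of angles of all such rays, and put $\eta:=\dim_H\Lambda$, with $\eta=0$ if $\Lambda$ is empty. Call an open arc $I\subset\Circle$ with distinct endpoints a \emph{sector} if at most countably many biaccessible points have angles both inside and outside of $I$. For example, two rays with a common landing point bound two sectors. The \emph{branching size} of $p$ is
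\[
\alpha:=\sup\{\delta\colon\text{there are three disjoint sectors of length at least }\delta\}\in[0,1/3],
\]
with $\alpha=0$ if there are no three disjoint sectors.

\begin{TheoremA}[Dimension and branching size]
Let $d\ge2$.
\begin{enumerate}
\item There is a constant $C_d$ such that every polynomial of degree $d$ satisfies
\[
d-C_d\,\alpha\ \le\ d^{\eta}\ \le\ d-(d-1)\,\alpha .
\]
\item For every integer $k$ with $1\le k\le(d-1)/3$ there is a postcritically finite polynomial of degree $d$ with $\alpha=k/(d-1)$ and $d^\eta=d-k$. For these polynomials the upper bound is an equality.
\item We have $\eta=1$ if and only if $\alpha=0$, and this holds if and only if $J$ is contained in a straight line.
\end{enumerate}
\end{TheoremA}

Nothing is assumed about $J$, not even that it is connected. By (2), the coefficient $d-1$ is best possible for each $d\ge4$. For small branching size we find the optimal coefficients on both sides and in all degrees.

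\begin{TheoremB}[The cost of a small branch]
For fixed $d\ge2$ and $\alpha\to0$,
\[
2d\,\alpha-O\big(\alpha^2\log\tfrac1\alpha\big)\ \le\ d-d^\eta\ \le\ 2d(d-1)\,\alpha+O\big(\alpha^2\log\tfrac1\alpha\big).
\]
Every number in $[2d,2d(d-1)]$ is the limit of $(d-d^\eta)/\alpha$ along some sequence of postcritically finite polynomials with $\alpha\to0$.
\end{TheoremB}

In particular, $2^\eta=2-4\alpha+O(\alpha^2\log\frac1\alpha)$ for quadratic polynomials. In every degree, Theorem~B comes from an exact first order formula (Proposition~\ref{Prop:FirstOrder}).

For connected Julia sets other than intervals, Smirnov \cite{Sm} and Zdunik \cite{Zd} proved that $\Lambda$ has measure zero; Zakeri \cite{Za} had treated the locally connected quadratic case. The quantity $\alpha$ is taken from \cite{MS}, where the sectors are required to be bounded by ray pairs. The proof given there yields a lower bound for $1-\eta$ of order $\alpha/\log(1/\alpha)$, with a constant depending on $d$. For quadratic polynomials near $z^2-2$, Bruin and Schleicher \cite{BS} gave upper and lower bounds for $1-\eta$ that are of different orders. Jung \cite{Ju} found asymptotics of the dimension along special sequences of quadratic parameters.

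Much of the later work is phrased in terms of Thurston's core entropy \cite{Th}. Its continuity was proved by Tiozzo \cite{Ti} and by Dudko and Schleicher \cite{DS} in degree two, and by Gao and Tiozzo \cite{GT} in higher degrees. Gao \cite{Ga} has recently shown that $\eta$ is continuous on the space of all polynomials of degree $d$. Kewarth \cite{Ke1} classified the critical portraits of maximal entropy, which is the combinatorial counterpart of Theorem~A(3). In \cite{Ke2} he determined the local H\"older exponent of core entropy for unicritical portraits. To our knowledge, neither the linear bounds of Theorem~A nor the general first order law were known.

\begin{remark}
Several of our tools are borrowed. Cutting along a critical portrait is the idea of Thurston's entropy algorithm \cite{Th}. The passage to the perfect part of the lamination, the fact that a single landing point contributes dimension zero, and the use of contracting maps between strips all appear in \cite{Ga}. The normalized generating function in Lemma~\ref{Lem:Upper} follows Milnor and Thurston \cite{MT}, and the count in Lemma~\ref{Lem:Lower} is an instance of the linear law for escape through small holes \cite{KL}. We prove what we need, apart from standard facts and a realization theorem that is used only for examples. The main new device is the weight in Lemma~\ref{Lem:Growth}.
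\end{remark}

\section{Background}

We may assume that $p$ is monic. Let $G$ be the Green's function of the filled Julia set, and let $\psi(w)=w+O(1)$ be the inverse B\"ottcher coordinate near $\infty$. It extends along radii to a conformal injection on $\{|w|>1\}$ minus a locally finite family of radial slits that start at the unit circle; see \cite[Section~2.1]{Ga}. There is a slit at angle $t$ when the corresponding gradient line of $G$ runs into a critical point of $G$. For all other $t$, the image of the radius is the \emph{ray} $R_t$, and $p(R_t)=R_{g(t)}$ with $g(t):=dt$. Near $\infty$ the image of the radius exists for every $t$; we call it the \emph{tail} at angle $t$. Almost every ray lands, because $|\psi'|$ is square integrable on $\{1<|w|<2\}$.

Arcs $(s,t)\subset\Circle$ run counterclockwise, and $|I|$ is the length of an arc $I$. We view a pair of angles as a chord of the unit disk. Two chords \emph{cross} if their four endpoints are distinct and alternate. Two disjoint subsets of $\Circle$ are \emph{unlinked} if no chord of the first crosses a chord of the second.

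Let $\Ang(z)$ be the set of angles of the rays that land at $z$. These sets are pairwise unlinked, so only countably many of them have three or more elements.

\begin{lemma}[One landing point]\label{Lem:OnePoint}
For every $z\in J$, the set $\Ang(z)$ has Hausdorff dimension zero.
\end{lemma}
\begin{proof}
After replacing $z$ by an iterate, we may assume that its orbit contains no critical point. Then all iterates of $g$ are injective on $\Ang(z)$ and preserve its cyclic order. Take $N\ge2$ angles in $\Ang(z)$ with mutual distances at least $d^{-n}$. They cut the circle into $N$ arcs, which we follow under $(s,t)\mapsto(gs,gt)$. The length of an arc is multiplied by $d$ as long as it is less than $1/d$, so each arc has length at least $1/d$ at one of the times $0,\dots,n-1$. At any given time the arcs are disjoint, so at most $d$ of them are that long. Hence $N\le dn$.
\end{proof}

Fix a countable union $Z\subset J$ of grand orbits that contains the critical points in $J$, the landing points of three or more rays, and the landing points of all rays with angles in the grand orbit of the angle of a slit. A \emph{leaf} is a pair $\Ang(z)=\{s,t\}$, where $z\notin Z$ is biaccessible. We also regard it as the curve $R_s\cup\{z\}\cup R_t$. These curves are disjoint and contain no critical values. The image of a leaf is a leaf, and its preimage consists of $d$ leaves. By Lemma~\ref{Lem:OnePoint}, the angles in $\Lambda$ that belong to no leaf form a set of dimension zero.

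All but countably many leaves are condensation points of the set of leaves, and we add the grand orbits of the others to $Z$. Then \emph{a chord that is crossed by one leaf is crossed by uncountably many}. This remains true if we add countably many further grand orbits to $Z$, so we can always arrange that no leaf ends in a given countable set.

Write $s\sim t$ if no leaf crosses $\{s,t\}$. For $s\ne t$ this says precisely that $(s,t)$ is a sector. The relation $\sim$ is closed. It is transitive, because a leaf that crosses $\{s,u\}$ and does not end at $t$ crosses $\{s,t\}$ or $\{t,u\}$. Finally,
\begin{equation}\label{Eq:Invariant}
s\sim t\quad\Longrightarrow\quad gs\sim gt .
\end{equation}
Indeed, if a leaf $\ell$ separates $gs$ from $gt$, then the tails at $s$ and $t$ lie in different components of $\C\sm p^{-1}(\ell)$, so one of the $d$ preimage leaves separates them.

\section{Inverse Branches on the Circle}

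For an arc $I=(s,t)$ put $I':=(gs,gt)$, which is empty if $gs=gt$. Then
\begin{equation}\label{Eq:Length}
d|I|=\lfloor d|I|\rfloor+|I'| .
\end{equation}

\begin{lemma}[Branches adapted to a sector]\label{Lem:Branches}
There are maps $h_1,\dots,h_d\colon\Circle\to\Circle$ and a set $Y$ of at most $d-1$ angles such that
\begin{itemize}
\item[(a)] $g^{-1}(y)=\{h_1(y),\dots,h_d(y)\}$ for all $y$;
\item[(b)] each $h_j$ preserves cyclic order and is continuous off $Y$, and the \emph{sheets} $U_j:=h_j(\Circle)$ are pairwise unlinked;
\item[(c)] each $h_j$ sends leaves to leaves.
\end{itemize}
If $I=(s,t)$ is a sector and no leaf ends at $gs$ or $gt$, we can also arrange that
\begin{itemize}
\item[(d)] $\lfloor d|I|\rfloor$ of the sheets lie in $\ovl I$, and one further branch maps $I'$ into $\ovl I$.
\end{itemize}
\end{lemma}
\begin{proof}
We first require (c) only for a finite set $M$ of leaves. For each component $V$ of $\C\sm\bigcup M$ that contains critical values, choose a simple curve $\Gamma_V\subset V$ that passes through all of them and ends in the tail at some angle $y_V$. Let $Y$ be the set of these angles. The domain $\C\sm\bigcup\Gamma_V$ is simply connected and contains no critical value, so it carries $d$ conformal branches of $p^{-1}$ with disjoint images. They send tails to tails, which defines the $h_j$ off $Y$. Extend the $h_j$ by continuity from the right. Then (a) and (b) hold because the branches of $p^{-1}$ are orientation preserving embeddings with disjoint images, and (c) holds for $M$ because these leaves lie in their domain. Each sheet has measure $1/d$.

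Now let $I$ be given. By \eqref{Eq:Invariant}, the tails at $gs$ and $gt$ lie in one component $V_0$. If it contains critical values, choose $y_{V_0}=gs$. For $V\ne V_0$, the set $V\sm\Gamma_V$ is connected, so the tails at the two one-sided limits $h_j(y_V\pm)$ lie in one component of $p^{-1}(V)$. The tails at $s$ and $t$ lie together in a different component of $\C\sm p^{-1}(\bigcup M)$. Hence the two limits are on the same side of $\{s,t\}$.

It follows that, as $y$ runs through $\Circle\sm\{gs\}$, the angle $h_j(y)$ can change sides only by passing through $t$. If $I'$ is empty, this never happens. Otherwise it happens for exactly one $j$, and this branch sends $I'$ into $I$ and $(gt,gs)$ into the complement. Every other sheet lies in $\ovl I$ or is disjoint from $I$. Comparing measures with \eqref{Eq:Length} gives (d).

Finally, let $M$ run through the directed set of all finite sets of leaves. There are finitely many choices for each value $h_j(y)$, and $Y$ ranges over a compact space, so Tychonoff's theorem provides a cluster point. Each instance of (a), (c), (d), of order preservation and of unlinkedness involves finitely many values, and so passes to the limit. On a short closed arc that avoids the limit of $Y$, each $h_j$ is a limit of continuous branches of $g^{-1}$. There are only $d$ of these, so $h_j$ is one of them.
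\end{proof}

We call maps with properties (a)--(c) a \emph{system of branches}. Every leaf $\ell$ equals $h_j(g\ell)$ for exactly one $j$.

\section{Hausdorff Dimension}

\begin{definition}[Parallel family]
A set $F$ of leaves is \emph{parallel} if, among any three of its leaves, one separates the other two. Given a system of branches, the \emph{laps} of $F$ are the sets $F_j:=\{\ell\colon h_j(\ell)\in F\}$.
\end{definition}

The laps of a parallel family are parallel. The leaves that cross a fixed chord are parallel, so the set of all leaves is a countable union of parallel families. Let $N_n(F)$ be the number of intervals $[i/d^n,(i+1)/d^n)$ that contain an angle of a leaf in $F$. The upper bound in Theorem~A(1) follows from the next lemma by letting $\delta$ increase to $\alpha$; for $\alpha=0$ it is trivial.

\begin{lemma}[Growth of parallel families]\label{Lem:Growth}
Suppose there are three disjoint sectors of length at least $\delta>0$, and put $\lambda:=d-(d-1)\delta$. After enlarging $Z$, we have $N_n(F)=O(\lambda^n)$ uniformly for all parallel families $F$.
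\end{lemma}
\begin{proof}
Arrange that no leaf ends in the union $P$ of the forward orbits of the endpoints of the three sectors. Call a pair $(F,I)$ \emph{admissible} if $F$ is parallel, $I$ is empty or a sector with endpoints in $P$, and no leaf of $F$ has an angle in $I$. Put
\[
M_n:=\sup_{(F,I)\text{ admissible}}\ \frac{N_n(F)}{1+\delta-|I|}\ \le\ \frac{d^n}{\delta}.
\]
A leaf with one angle in one of the three given sectors has both angles there, and three leaves in disjoint arcs are not parallel. So every parallel family avoids one of the three sectors. This has two consequences: $N_n(F)\le M_n$ for every parallel $F$, and the supremum may be restricted to $|I|\ge\delta$.

Let $(F,I)$ be admissible with $|I|\ge\delta$, put $k:=\lfloor d|I|\rfloor$, and choose branches adapted to $I$. Each $h_j$ sends an interval of level $n\ge1$ that avoids $Y$ onto an interval of level $n+1$. Hence
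\[
N_{n+1}(F)\le d^2+\sum_jN_n(F_j).
\]
By (d), $k$ of the laps are empty, and one further lap forms an admissible pair with $I'$. Using \eqref{Eq:Length}, we obtain
\begin{align*}
\sum_jN_n(F_j)&\le M_n\big((d-k-1)+(1+\delta-|I'|)\big)\\
&=M_n\big(\lambda-d(|I|-\delta)\big)\ \le\ \lambda M_n\,(1+\delta-|I|),
\end{align*}
where the last step uses $\lambda\le d$ and $|I|\ge\delta$. Thus $M_{n+1}\le\lambda M_n+d^2/\delta$. Since $\lambda>1$, the claim follows.
\end{proof}

Our examples come from the following theorem of Bielefeld, Fisher and Hubbard \cite{BFH}; see also \cite{Ki,Po}. A \emph{critical portrait} is a collection of pairwise unlinked finite sets $\Theta_i\subset\Circle$ with $\#\Theta_i\ge2$, each mapped by $g$ to a single angle, such that $\sum(\#\Theta_i-1)=d-1$.

\begin{theorem}[Realization of critical portraits]\label{Thm:BFH}
If all angles of a critical portrait are strictly preperiodic, then there is a monic postcritically finite polynomial of degree $d$ for which the rays of each $\Theta_i$ land together at a critical point. If the orbits of $s$ and $t$ avoid $\bigcup\Theta_i$, and no $\Theta_i$ separates $g^ns$ from $g^nt$ for any $n\ge0$, then $R_s$ and $R_t$ land together.
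\end{theorem}

\begin{proof}[Proof of Theorem A(2)]
Put $b:=d-k$. Let $X\subset[k/(d-1),1]$ be the set of angles $\sum a_id^{-i}$ with all digits $a_i\in\{k,\dots,d-1\}$. It has dimension $\log b/\log d$. The map
\[
\pi\colon X\to\Circle,\qquad \sum a_id^{-i}\mapsto\sum(a_i-k)b^{-i}
\]
is onto, weakly preserves cyclic order, and satisfies $\pi(gt)=b\,\pi(t)$. Its fibers are single points, except over the backward orbit of $0$.

The angle $c:=k/(b-1)\ne0$ is fixed by multiplication by $b$. Hence $E_c:=\{c/2,(c+1)/2\}$ is forward invariant, and it does not contain $0$. For $1\le i\le b-1$, the two angles $c/2\pm i/(2b)$ lie outside of $E_c$ and have a common image in $E_c$. So they lift under $\pi$ to a pair of strictly preperiodic angles with the same image under $g$. To these $b-1$ pairs add the set $\{i/d+1/d^2\colon0\le i\le k\}$, which lies in $(0,k/(d-1))$. This gives a critical portrait; let $p$ realize it.

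Suppose that $s,t\in X$ satisfy $\pi s+\pi t=c$ and that the orbit of $\pi s$ avoids $E_c$. The relation $\pi s+\pi t=c$ persists under iteration, so the portrait never separates $g^ns$ from $g^nt$. Hence the distinct rays $R_s$ and $R_t$ land together. Thus $\Lambda$ contains all but countably many points of $X$, and $d^\eta\ge d-k$. The angles $0$, $k/(d-1)$, $2k/(d-1)$ have images $0$, $0$, $c$ under $\pi$, so their three rays land together. Since $3k\le d-1$, this gives $\alpha\ge k/(d-1)$. Therefore
\[
d-k\le d^\eta\le d-(d-1)\alpha\le d-k .\qedhere
\]
\end{proof}

\section{Julia Sets with Small Branches}

From now on, constants in $O(\cdot)$ depend only on $d$, and ``small'' means below a threshold that depends only on $d$. In this section we show that a polynomial with small $\alpha$ is combinatorially close to a Chebyshev polynomial, up to sign.

\begin{lemma}[Leaves inside a sector]\label{Lem:Inside}
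Let $I=(s,t)$ be a sector with $2\alpha<|I|<1-\alpha$. Then there is a nested family of arcs, each bounded by a leaf and with closure in $I$, whose union contains $(s+\alpha,t-\alpha)$.
\end{lemma}
\begin{proof}
No point of $(s+\alpha,t-\alpha)$ is equivalent to $s$, since otherwise there would be three disjoint sectors longer than $\alpha$. In particular, uncountably many leaves separate the midpoint of $I$ from $s$. Those that do not end at $t$ bound nested arcs with closure in $I$; let $(s',t')$ be their union. A leaf that crosses $\{s,s'\}$ and does not end at $t$ would either cross one of the nested leaves or enlarge the union. So $s'\sim s$, and likewise $t'\sim t$. Hence neither $s'$ nor $t'$ lies in $(s+\alpha,t-\alpha)$.
\end{proof}

\begin{lemma}[The sheets form a chain]\label{Lem:Chain}
Suppose that $\alpha<1/d$. Any system of branches can be numbered so that, for $1\le k<d$, the union $U_1\cup\dots\cup U_k$ agrees up to a finite set with a sector $A_k$ of length $k/d$. Let $v_k$ be the common image of the endpoints of $A_k$. If $I_0$ and $I_1$ are disjoint sectors longer than $d\alpha$, then $v_1,\dots,v_{d-1}$ all lie in $I_0\cup I_1$ and alternate between the two.
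\end{lemma}
\begin{proof}
If $h=h_j$ is discontinuous at $v$, call the arc $(h(v-),h(v+))$ a \emph{jump}. Its length is at least $1/d$. For a sector $I=(s,t)$ put $h^*I:=(h(s+),h(t-))$; its length is at least $|I|/d$. Both kinds of arcs are sectors. Indeed, a leaf that crosses the chord of such an arc lies in $U_j$ by (b). Its image cannot cross $\{s,t\}$, so it ends at $v$ in the first case and at $s$ or $t$ in the second. So there are only finitely many such leaves, and hence none.

Up to finite sets, each sheet other than $U_j$ lies in a single jump of $h_j$. Suppose that, for each of three sheets, the other two lie in the same jump. The complements of the closures of these three jumps are then disjoint sectors of length at least $1/d>\alpha$, which is impossible. So among any three sheets, one separates the other two. This gives the numbering. The jumps of $h_j$ occur at $v_{j-1}$ and $v_j$, as far as these are defined.

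If $h_j$ had a jump at a point outside of $I_0\cup I_1$, then this jump, $h_j^*I_0$ and $h_j^*I_1$ would be three disjoint sectors longer than $\alpha$. If $h_j$ had jumps at two points outside of $I_i$, the same would be true for these two jumps and $h_j^*I_i$. This proves the last claim.
\end{proof}

Put $E:=\{0,1/2\}$ and $c_j:=j/(2d)$. We allow ourselves to move the origin of $\Circle$ to any angle $e$ with $g(e)-e\in E$. In the new coordinate, $g(t)=dt+g(0)$ with $g(0)\in E$. The \emph{spine} $\Sp$ is the parallel family of all leaves that separate $0$ from $1/2$.

\begin{definition}[Displacements]
We say that $p$ has \emph{displacements} $\eps_1,\dots,\eps_{d-1}$ if, for such a choice of origin,
\begin{itemize}
\item there is a system of branches whose sheets $U_1,\dots,U_d$ are, up to finite sets, the consecutive parts into which the chords $\{c_j+\eps_j,-c_j+\eps_j\}$ cut the circle;
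\item some leaf in $\Sp$ has both angles at distance greater than $1/(4d)$ from $E$.
\end{itemize}
We write $\eps:=\max|\eps_j|$ and $\sigma:=\sum|\eps_j|$.
\end{definition}

\begin{lemma}[Small branches force small displacements]\label{Lem:Structure}
If $x>0$ is small and $\alpha<x/d$, then $p$ has displacements with $\eps=O(x)$.
\end{lemma}
\begin{proof}
Take any system of branches and number it as in Lemma~\ref{Lem:Chain}. Let $I_0$ be a shortest sector in $A_1$ of length at least $x$; it exists because $\sim$ is closed. By Lemma~\ref{Lem:Inside}, $|I_0|\le x+2\alpha\le2x$. Choose $I_1$ in the same way in the complement of $\ovl{A_{d-1}}$. The $v_k$ alternate between $I_0$ and $I_1$.

Let $I_a$ be the one of these two sectors that does not contain $v_1$. Then $h_1(I_a)\subset A_1$ is a sector longer than $\alpha$ that is disjoint from $I_1$, so it meets $I_0$ in some angle $t_0$. In the same way we find $t_1\in I_1$ whose image lies in the one of the two sectors that does not contain $v_{d-1}$. With $v_0:=gt_0$ and $v_d:=gt_1$, the whole sequence $v_0,\dots,v_d$ alternates between $I_0$ and $I_1$.

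Let $L$ be the length of $(t_0,t_1)$. The sheets cut this arc into $d$ pieces, which $g$ maps injectively onto the arcs $(v_{j-1},v_j)$. The lengths of these are alternately $L+O(x)$ and $1-L+O(x)$. Up to $O(x)$, the number $dL$ therefore equals $d/2$ if $d$ is even, and $(d-1)/2+L$ or $(d+1)/2-L$ if $d$ is odd. In all cases $L=1/2+O(x)$, so each piece has length $1/(2d)+O(x)$.

Moreover, $gt_0-t_0$ is within $O(x)$ of $E$, so $t_0$ is within $O(x)$ of an allowed origin. In that coordinate $A_j=(-c_j+\eps_j,c_j+\eps_j)$ with $\eps_j=O(x)$. Lemma~\ref{Lem:Inside}, applied to $A_1$, provides a leaf with angles $\pm c_1+O(x)$.
\end{proof}

\section{The Dimension near Chebyshev Polynomials}

\begin{proposition}[First order formula]\label{Prop:FirstOrder}
Suppose that $p$ has displacements with $\eps$ small. If $\eps>0$, then
\[
\alpha=2\eps+O(\eps^2)\qquad\text{and}\qquad d^\eta=d-4d\,\sigma+O\big(\eps^2\log\tfrac1\eps\big).
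\]
If $\eps=0$, then $\alpha=0$, the relation $s\sim t$ implies $t=\pm s$, and $\{t,-t\}$ is a leaf for almost every $t$.
\end{proposition}

The proof occupies the next four lemmas. Put $\kappa:=\eps\log(1/\eps)$ and $\eps_0:=\eps_d:=0$. For $0\le j\le d$ let $e_j:=g(c_j)\in E$ and $v_j:=e_j+d\eps_j$.

Let $\|t\|$ be the distance from $t$ to $0$, and define $T$ on $[0,1/2]$ by $T\|t\|=\|gt\|$. It maps each interval $[c_{j-1},c_j]$ linearly onto $[0,1/2]$; call the inverse $\phi_j$. For a word $w=w_1\dots w_n$ write $\phi_w:=\phi_{w_1}\circ\dots\circ\phi_{w_n}$, and define $h_w$ likewise. The \emph{holes} are the intervals $H_j:=[c_j-|\eps_j|,c_j+|\eps_j|]$ for $0<j<d$, and $H$ is their union. From the shape of the sheets we read off:
\begin{equation}\label{Eq:Symmetric}
\text{if $\phi_j(u)\notin H$, then $h_j$ is continuous at $\pm u$ and $h_j\{\pm u\}=\{\pm\phi_j(u)\}$.}
\end{equation}

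Let $\Sigma\subset[0,1/2]$ be the closed set that consists of $E$ and of all $u$ for which $\{u,-u\}$ is a limit of leaves. It does not change when $Z$ is enlarged. The components of $[0,1/2]\sm\Sigma$ are the \emph{gaps}. Let $\gamma$ be their maximal length, or $0$ if there are none.

\begin{lemma}[Size of gaps]\label{Lem:Gaps}
Both $\alpha$ and $\gamma$ equal $2\eps+O(\eps^2)$. A gap that comes within distance $d\eps$ of $E$ has length $O(\eps^2)$.
\end{lemma}
\begin{proof}
We have $T\Sigma\subset\Sigma$. Conversely, if $u\notin H$ and $Tu\in\Sigma$, then $u\in\Sigma$ by \eqref{Eq:Symmetric}.

Some $\phi_j$ has its fixed point $u_0$ outside of $E$. Apply $h_j$ repeatedly to the leaf given in the definition of displacements. For small $\eps$, \eqref{Eq:Symmetric} applies at each step, and the resulting leaves converge to $\{u_0,-u_0\}$. So $u_0\in\Sigma$. For any fixed $n$, the set $T^{-n}(u_0)$ then lies in $\Sigma$ once $\eps$ is small enough. We may therefore assume that $\gamma$ and $\eps$ are less than $1/(8d)$.

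A gap that contains a point at distance $y<1/(4d)$ from $E$ avoids $H$. So $T$ maps it linearly onto a gap that contains a point at distance $dy$ from $E$. Iterating, we find that
\begin{equation}\label{Eq:Gap}
\text{a gap with a point at distance $y$ from $E$ has length at most $4d\gamma y$.}
\end{equation}
A longest gap $Q$ must meet a hole $H_j$, since otherwise $TQ$ would be a longer gap. It meets no other hole. Each of the at most two components of $Q\sm H_j$ is mapped linearly into a gap that comes within $d\eps$ of $E$. By \eqref{Eq:Gap}, $\gamma\le2\eps+O(\gamma\eps)$. Hence $\gamma\le2\eps+O(\eps^2)$, and the second claim follows from \eqref{Eq:Gap}.

Among three disjoint sectors, one avoids $E$. It contains no point of $\pm\Sigma$, since otherwise its chord would be crossed by leaves. So $\alpha\le\gamma$.

Now let $\eps>0$. By the second claim, there are sectors centered at $0$ and at $1/2$ with lengths between $2d\eps-O(\eps^2)$ and $2d\eps$. If $|\eps_j|=\eps$, then neither contains $v_j$. By Lemma~\ref{Lem:Chain}, one of them has length at most $d\alpha$. Thus $\alpha\ge2\eps-O(\eps^2)$.
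\end{proof}

Put $\beta:=[1/8,3/8]$, and fix a word $w^*$, depending only on $d$ and $g(0)$, with $\phi_{w^*}[0,1/2]\subset[3/16,5/16]$. Call a word \emph{good} if $\phi_{w'}(\beta)$ avoids $H$ for each of its non-empty suffixes $w'$.

\begin{lemma}[Symmetric rays land together]\label{Lem:Landing}
Let $w^1,w^2,\dots$ be good words that begin with $w^*$, and let $u$ be the point common to all intervals $\phi_{w^1\dots w^m}(\beta)$. If there are no slits at the angles $\pm u$, then $R_u$ and $R_{-u}$ land together.
\end{lemma}
\begin{proof}
Two leaves in $\Sp$ enclose two closed arcs of $\Circle$, whose union we call a \emph{band}, and an open \emph{strip} in the plane. Since $\gamma$ is small, there are bands $B$ and $B_1$ with
\[
\pm[3/16,5/16]\subset B_1\subset\operatorname{int}B\qquad\text{and}\qquad B\subset\pm\beta .
\]
Let $S$ be the part of the strip of $B$ on which $G<r$, where $r$ is so large that $S$ is a Jordan domain.

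Let $w$ be a good word of length $n$ that begins with $w^*$. By \eqref{Eq:Symmetric}, $h_w(B)$ is a band in $B_1$, and $g^n$ maps it homeomorphically onto $B$. Its strip thus contains no $n$-th preimage of the two leaves that bound $B$. So this strip is a component of the preimage of the strip of $B$, and $p^n$ has degree one on it, as one sees near $\infty$. The inverse $q_w$ maps $S$ into the part of the closed strip of $B_1$ on which $G\le r/d$. This is a fixed compact subset of $S$, so the maps $q_w$ contract the hyperbolic metric of $S$ uniformly.

Consequently the diameters of the nested sets $q_{w^1}\circ\dots\circ q_{w^m}(S)$ tend to zero. The angles $\pm u$ are interior to each band $h_{w^1\dots w^m}(B)$, so each of these sets contains all points of $R_u$ and $R_{-u}$ of sufficiently small potential.
\end{proof}

We can now settle the case $\eps=0$. By Lemma~\ref{Lem:Gaps}, $\alpha=0$ and $\Sigma=[0,1/2]$, so $s\sim t$ implies $t=\pm s$. All words are good, and the $T$-itinerary of almost every $u$ contains $w^*$ infinitely often. By Lemmas~\ref{Lem:Landing} and~\ref{Lem:OnePoint}, for almost every $u$ some pair $\{\pm T^nu\}$ is a leaf. Then so is $\{\pm u\}$, by \eqref{Eq:Symmetric}. In the next two lemmas we assume $\eps>0$.

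\begin{lemma}[Lower estimate]\label{Lem:Lower}
We have $d^\eta\ge d-4d\sigma-O(\eps\kappa)$.
\end{lemma}
\begin{proof}
Let $a_n$ be the number of good words of length $n$. If we put a letter in front of a good word, the resulting word $w$ is good unless $\phi_w(\beta)$ meets $H$. There are at most $4\sigma d^k+2d$ words $w'$ of length $k$ for which $\phi_{w'}[0,1/2]$ meets $H$. Hence
\begin{equation}\label{Eq:Count}
a_{n+1}\ge da_n-(4\sigma d^k+2d)\,a_{n+1-k}\qquad(1\le k\le n+1).
\end{equation}
Let $k_0$ be the least integer with $d^{-k_0}\le8\eps$. We first show by induction that
\begin{equation}\label{Eq:Crude}
a_{n+1}\ge(d-32d^3\eps)\,a_n\qquad\text{for all }n .
\end{equation}
For a word $w$ of length $n+1<k_0$, the interval $\phi_w(\beta)$ has distance at least $d^{-n-1}/8>\eps$ from all $c_j$, so $a_{n+1}=da_n$. For $n+1\ge k_0$ we use \eqref{Eq:Count} with $k=k_0$. Here $4\sigma d^{k_0}+2d\le2d^2$, and for small $\eps$ the inductive hypothesis gives $a_{n+1-k_0}\le2d^{1-k_0}a_n\le16d\eps\,a_n$. This proves \eqref{Eq:Crude}.

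Now take $k=2k_0$. By \eqref{Eq:Crude}, $a_{n+1-k}\le d^{1-k}(1+O(\kappa))a_n$, so \eqref{Eq:Count} yields
\[
a_{n+1}\ge\big(d-4d\sigma-O(\eps\kappa)\big)a_n\qquad(n\ge k).
\]
Let $l$ be the length of $w^*$. By \eqref{Eq:Crude}, $a_{n+l}\ge(d^l-1/2)a_n$, while at most $(d^l-1)a_n$ good words of length $n+l$ do not begin with $w^*$. So at least $a_n/2$ of them do. The corresponding maps $\phi_w$ have ratio $d^{-n-l}$ and send $\beta$ to disjoint subintervals of $\beta$. By Lemma~\ref{Lem:Landing}, their self-similar set lies in $\Lambda$ up to a countable set. Hence $d^{\eta(n+l)}\ge a_n/2$, and we let $n\to\infty$.
\end{proof}

\begin{lemma}[Upper estimate]\label{Lem:Upper}
We have $d^\eta\le d-4d\sigma+O(\eps\kappa)$.
\end{lemma}
\begin{proof}
Let $y_j$ be the largest number in $[0,d|\eps_j|]$ with $\|e_j+y_j\|\in\Sigma$. By Lemma~\ref{Lem:Gaps}, $y_j=d|\eps_j|-O(\eps^2)$. Arrange that no leaf ends in the grand orbits of the angles $e_j$, $v_j$ and $e_j\pm y_j$.

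\smallskip\noindent\emph{Step 1: a mass for parallel families.}
Put $F_w:=\{\ell\colon h_w(\ell)\in F\}$, and let $W_n(F)$ be the number of words $w$ of length $n$ with $F_w\ne\emptyset$. The maximum of $W_n(F)$ over all parallel $F$ is submultiplicative in $n$; let $\lambda\le d$ be its growth rate. A map $h_w$ with $w$ of length $n$ has $O(n)$ discontinuities, so its image is covered by $O(n)$ arcs of length $d^{-n}$. Hence $d^\eta\le\lambda$, and $\lambda=d-O(\eps)$ by Lemma~\ref{Lem:Lower}.

For $0<\zeta<1/\lambda$ let $f(F):=\sum_{n\ge0}W_n(F)\zeta^n$, and let $D<\infty$ be the supremum of $f$ over all parallel families. For each parallel $F$ there is an $n$ with $1\le n\le\lceil2D\rceil$ and $W_n(F)\zeta^n\le1/2$. Applying this again to the families $F_w$, and so on, gives $\lambda\zeta\le2^{-1/\lceil2D\rceil}$. So $D\to\infty$ as $\zeta\to1/\lambda$. Fix $\zeta$ with $D\ge\eps^{-3}$ and $d\zeta=1+O(\eps)$, and put $\mu:=f/D$.

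The function $\mu$ is monotone and subadditive, its supremum on parallel families is $1$, and
\begin{equation}\label{Eq:Eigen}
0\le\mu(F)-\zeta\sum_j\mu(F_j)\le\eps^3 .
\end{equation}
The sets $h_w(\Circle)$ for words of equal length are pairwise unlinked, so the leaves of a parallel family that lie in one of them are consecutive. If we cut a parallel family into three consecutive parts, then $W_n$ is therefore additive up to an error of at most $2$, and $\mu$ is additive up to $O(\eps^3)$.

\smallskip\noindent\emph{Step 2: if all leaves of a parallel family $F$ have an angle in one arc of length $y$, then}
\begin{equation}\label{Eq:Density}
\mu(F)\le2y\,(1+O(\kappa))+O(\eps^2).
\end{equation}
Let $k:=\lceil3\log_d(1/\eps)\rceil$. The word $w$ of length $k$ with $t\in h_w(\Circle)$ can change only where some $g^it$ with $i<k$ is one of the $2(d-1)$ angles $\pm c_j+\eps_j$. So $W_k(F)\le2d^ky+2dk+1$. Now \eqref{Eq:Density} follows from
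\[
f(F)\le\sum_{n<k}(d\zeta)^n+\zeta^kW_k(F)D\qquad\text{and}\qquad(d\zeta)^k=1+O(\kappa).
\]

A leaf outside of $\Sp$ cuts off an open arc contained in $Q$ or in $-Q$, for some gap $Q$. In a parallel family, at most two of the arcs $\pm Q$ can occur. By \eqref{Eq:Density} and Lemma~\ref{Lem:Gaps}, every parallel $F$ thus satisfies $\mu(F)\le\mu(\Sp)+O(\eps)$. Hence $\mu(\Sp)=1-O(\eps)$.

\smallskip\noindent\emph{Step 3: the ends of the spine.}
For $e\in E$ let $\En(e,y)$ be the set of leaves in $\Sp$ with both angles in $(e-y,e+y)$. We claim that
\begin{equation}\label{Eq:End}
\mu(\En(e_j,y_j))\ge2d|\eps_j|-O(\eps\kappa).
\end{equation}
We may assume $y_j\ge\eps^2$. If $y<1/(4d)$, then $h_1$ or $h_d$ maps $\En(ge,dy)$ into $\En(e,y)$, so $\mu(\En(e,y))\ge\zeta\,\mu(\En(ge,dy))$ by \eqref{Eq:Eigen}. Choose $i=O(\log(1/\eps))$ with $y':=d^iy_j\in[1/(4d),1/4)$, and put $e':=g^ie_j$. No leaf crosses the chord $\{e'\pm y'\}$. So the leaves in $\Sp\sm\En(e',y')$ all have an angle in one arc of length $1/2-y'$. By Step~2, $\mu(\En(e',y'))\ge2y'(1-O(\kappa))$. Multiplying by $\zeta^i=d^{-i}(1+O(\kappa))$ gives \eqref{Eq:End}.

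\smallskip\noindent\emph{Step 4: the laps of the spine.}
The lap $\Sp_j$ consists of the leaves that separate $v_{j-1}$ from $v_j$. It contains no leaf of $\En(e_{j-1},y_{j-1})$ or of $\En(e_j,y_j)$, and these two families lie at opposite ends of the spine. A leaf in $\Sp_j\sm\Sp$ lies in the closure of an arc $\pm Q$ that contains $v_{j-1}$ or $v_j$. These arcs have length $O(\eps^2)$, so $\mu(\Sp_j\sm\Sp)=O(\eps^2)$ by \eqref{Eq:Density}. Approximate additivity and \eqref{Eq:End} now give
\[
\mu(\Sp_j)\le\mu(\Sp)-2d|\eps_{j-1}|-2d|\eps_j|+O(\eps\kappa).
\]
We sum over $j$, use \eqref{Eq:Eigen}, and divide by $\mu(\Sp)=1-O(\eps)$. The result is $1/\zeta\le d-4d\sigma+O(\eps\kappa)$. Since $d^\eta\le\lambda<1/\zeta$, the lemma follows.
\end{proof}

This completes the proof of Proposition~\ref{Prop:FirstOrder}.

\begin{proof}[Proof of Theorem B and of the lower bound in Theorem A(1)]
By Lemma~\ref{Lem:Structure}, the proposition applies whenever $\alpha$ is small. If $\alpha=0$, it gives $\eps=0$ and $\eta=1$. Otherwise it gives
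\[
\frac{d-d^\eta}{\alpha}=2d\,\frac\sigma\eps+O\big(\alpha\log\tfrac1\alpha\big),\qquad\text{where}\quad1\le\frac\sigma\eps\le d-1 .
\]
This proves the inequalities of Theorem~B. It also proves the lower bound in Theorem~A(1) for small $\alpha$; for the remaining $\alpha$ that bound is trivial if $C_d$ is large.

For the examples, keep the original origin and choose small $\eps_j$ such that the angles $c_j+\eps_j$ lie in the backward orbit of $0$. Such choices are dense, so we can let $\eps\to0$ while $\sigma/\eps$ tends to any given number in $[1,d-1]$. The pairs $\{\pm c_j+\eps_j\}$ form a strictly preperiodic critical portrait; let $p$ be given by Theorem~\ref{Thm:BFH}. It remains to check that $p$ has displacements $\eps_j$.

Every leaf is unlinked with the portrait, so each of the $d$ parts of the circle contains exactly one preimage of a given leaf. The right-continuous inverses of $g$ on these parts therefore form a system of branches. Next, consider the points $u\in\beta$ whose itineraries are concatenations of the two words $w^*1$ and $w^*2$. Their $T$-orbits visit $\beta$ at bounded intervals, so they avoid $H$ when $\eps$ is small. By Theorem~\ref{Thm:BFH}, $R_u$ and $R_{-u}$ land together. These points $u$ form a set of positive dimension, so some pair $\{\pm u\}$ is a leaf. It lies in $\pm[3/16,5/16]$, as required.
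\end{proof}

\section{Julia Sets on a Line}

\begin{proof}[Proof of Theorem A(3)]
By part (1), $\eta=1$ if and only if $\alpha=0$. If $J$ lies on a line, then the reflection in this line preserves $G$, permutes the rays, and fixes all landing points. Since almost every ray lands, $\Lambda$ has full measure and $\eta=1$.

Conversely, let $\alpha=0$. By Lemma~\ref{Lem:Structure} and Proposition~\ref{Prop:FirstOrder}, we can choose the origin so that $s\sim t$ implies $t=\pm s$, and so that $\{t,-t\}$ is a leaf for almost every $t$. Rotate the plane so that again $\psi(w)=w+O(1)$. The function
\[
\chi(w):=\operatorname{Re}\big(\psi(w)-\psi(\ovl w)\big)
\]
is bounded and harmonic off the slits and their mirror images. Its radial limits on the unit circle vanish almost everywhere.

We examine $\chi$ at the slits. For all $r>1$ outside of a discrete set, the level set $\{G=\log r\}$ is a finite union of disjoint analytic Jordan curves. Up to finitely many points, it is traced once by $\psi_r(t):=\psi(re^{2\pi it})$. At such a radius, $\psi$ continues analytically across each slit from either side, and there is a permutation $t\mapsto t'$ of $\Circle$ with $\psi_r(t-)=\psi_r(t'+)$. A leaf that crosses $\{t,t'\}$ would have to pass through this common limit. This is impossible, because $\psi$ is injective and is a local homeomorphism along the two rays of the leaf. Hence $t\sim t'$, so $t'=\pm t$.

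There are thus two cases. Either $\psi_r$ is continuous at both $t$ and $-t$, or the permutation interchanges $t$ and $-t$. In the second case, both one-sided limits of $\chi$ at $re^{2\pi it}$ are zero. So, outside of a discrete set, $\chi$ extends continuously across the slits. Near a point where the extension is not zero we are in the first case, and $\chi$ is harmonic there.

Therefore $|\chi|$ is subharmonic outside of a discrete set. Being bounded, it extends to a subharmonic function on $\{|w|>1\}\cup\{\infty\}$. Its means over the circles $|w|=r$ do not decrease as $r\searrow1$, and they tend to $0$. Hence $\chi\equiv0$.

The holomorphic function $\psi(w)-\ovl{\psi(\ovl w)}$ has real part $\chi$, so it is a constant $2ib$ with $b\in\R$. Every leaf has the form $\{t,-t\}$, so its landing point $z$ satisfies $z-\ovl z=2ib$. These landing points contain a full backward orbit and are thus dense in $J$. So $J$ lies on the line $\operatorname{Im}z=b$.
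\end{proof}

\section{A Remark on Entropy and Extremal Polynomials}

For a postcritically finite polynomial, $\eta\log d$ is the core entropy $h$, the topological entropy on the Hubbard tree \cite{Th,GT}. Theorem~A then reads $e^h\le d-(d-1)\alpha$. Proposition~\ref{Prop:FirstOrder} says that core entropy has a corner at each Chebyshev portrait: to first order, $h=\log d-4\sum|\eps_j|$.

We have determined the largest possible value of $\eta$ for given $\alpha$ when $(d-1)\alpha$ is an integer, and to first order as $\alpha\to0$. We have not determined it for other values of $\alpha$. In particular, for $d=2$ and $d=3$ the bound of Theorem~A holds, but we do not claim that the coefficient $d-1$ is optimal. We also do not know the best value of $C_d$; by Theorem~B it is at least $2d(d-1)$.

\end{document}
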